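\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\begin{document}
\title{\bf A short proof of the classification of isolated singularities
for the higher order Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\begin{center}{\bf Abstract}\end{center}
Huang, Li and Yang described the positive solutions of
$$(-\Delta)^m u=|x|^\alpha u^p \quad\mbox{in } B_1\setminus\{0\}\subset\R^n$$
near the origin. Their main theorem says that, for $m=2$, $-4<\alpha\le0$,
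$\frac{n+\alpha}{n-4}<p<\frac{n+4+\alpha}{n-4}$ and $p\ne\frac{n+4+2\alpha}{n-4}$,
every singular solution is asymptotic to the explicit homogeneous one. We give a
short proof that quotes only interior estimates for linear elliptic equations. One
comparison argument in the supremum norm supplies both the Liouville theorem and
the symmetry theorem on which the original proof rests. A pointwise iteration
replaces regularity lifting, and a factorization of the operator replaces the
analysis of the energy function. The same tools give their singularity estimates,
their super polyharmonic property and their two-sided bound, the last for every
order $m$.
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns nonnegative solutions $u\in C^{2m}(B_1\setminus\{0\})$ of the
Hardy-H\'enon equation
\begin{equation}\label{eq}
(-\Delta)^m u=|x|^\alpha u^p \quad\mbox{in } B_1\setminus\{0\}\subset\R^n,
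\end{equation}
where $m\ge1$ is an integer, $n>2m$, $\alpha>-2m$ and $p>1$. Here $B_r(x)$ is the
open ball of radius $r$ about $x$, and $B_r=B_r(0)$. The singularity is
\emph{removable} if $u$ has a continuous extension to the origin. Three numbers
will be used throughout:
$$
\lambda=n-2m,\qquad \beta=\frac{2m+\alpha}{p-1},\qquad \delta=\beta-\frac\lambda2 .
$$
The equation is invariant under $u\mapsto R^\beta u(R\,\cdot)$. The exponent $p$
exceeds the Serrin exponent $\frac{n+\alpha}{n-2m}$ exactly when $\beta<\lambda$,
and it equals the Hardy-Sobolev exponent $\frac{n+2m+2\alpha}{n-2m}$ exactly when
$\delta=0$.

\medskip

For $m=1$, the description of isolated singularities is classical. It is due to
Lions \cite{L}, Gidas-Spruck \cite{GS}, Aviles \cite{A}, Caffarelli-Gidas-Spruck
\cite{CGS} and Bidaut-V\'eron and V\'eron \cite{BVV}, among others.

\medskip

For $m\ge2$, Jin-Xiong \cite{JX} treated the conformally invariant equation, and
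Y.~Li \cite{Lim} the weighted one, assuming the super polyharmonic property
\begin{equation}\label{SPH}
(-\Delta)^k u>0,\qquad 1\le k\le m-1 .
\end{equation}
Yang \cite{Y20} found the exact asymptotics for $m=2$, $\alpha=0$ and
$\frac n{n-4}<p<\frac{n+4}{n-4}$ without this assumption. Huang, Li and Yang
\cite{HLY} extended that result to Hardy weights. They also proved \eqref{SPH}
near every non-removable singularity when
$\frac{n+\alpha}{n-2m}<p<\frac{n+2m}{n-2m}$. For $\alpha=0$, both endpoints have
been studied recently. L\"u-Xu \cite{LX} classified the singularities at the
Serrin exponent, while Wei-Yang-Yang \cite{WYY} and Huang-Li-Pu \cite{HLP} showed
that \eqref{SPH} can fail at the Sobolev exponent.

\medskip

Our purpose is to give a simpler proof of the main theorem of \cite{HLY}, which is
Theorem \ref{t4} below. We also prove the other three theorems of that paper, and
keep its numbering. The first is a universal estimate.

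\begin{thm}\label{t1}
Let $\alpha>-2m$ and $1<p<\frac{n+2m}{n-2m}$. There is $C=C(n,m,p,\alpha)$ such that
$$\sum_{i\le 2m}|x|^{\beta+i}|\nabla^i u(x)|\le C$$
for $0<|x|\le1/2$ if $u$ is a nonnegative solution of \eqref{eq}, and for
$|x|\ge2$ if $u$ is a nonnegative solution of the same equation in $\{|x|>1\}$.
\end{thm}

The next two theorems describe a non-removable singularity.

\begin{thm}\label{t2}
Let $-2m<\alpha<2m$ and $\frac{n+\alpha}{n-2m}<p<\frac{n+2m}{n-2m}$. If $u$ is a
positive solution of \eqref{eq} with a non-removable singularity, then
$(-\Delta)^ku(x)\to+\infty$ as $x\to0$ for $0\le k\le m-1$. In particular,
\eqref{SPH} holds in a punctured neighborhood of the origin.
\end{thm}

\begin{thm}\label{t3}
Under the hypotheses of Theorem \ref{t2}, there are $C_1,C_2>0$ such that
$$C_1|x|^{-\beta}\le u(x)\le C_2|x|^{-\beta}\quad\mbox{in } B_{1/2}\setminus\{0\}.$$
\end{thm}

For the fourth order equation, the limit can be identified.

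\begin{thm}[Main theorem]\label{t4}
Let $m=2$, $n>4$, $-4<\alpha\le0$, $\frac{n+\alpha}{n-4}<p\le\frac{n+4+\alpha}{n-4}$
and $p\ne\frac{n+4+2\alpha}{n-4}$. If $u$ is a nonnegative solution of \eqref{eq},
then either the singularity is removable, or
$$
\lim_{x\to0}|x|^{\beta}u(x)=A_0^{\frac1{p-1}},\qquad
A_0=\beta(\beta+2)(n-2-\beta)(n-4-\beta).
$$
\end{thm}

This $A_0$ is the constant of \cite{HLY} in factored form. The cases $m\ne2$ of
Theorem \ref{t3} and the endpoint $p=\frac{n+4+\alpha}{n-4}$ of Theorem \ref{t4}
are not stated there. They require no additional argument here.

\medskip

The proof of Theorem \ref{t4} keeps the classical outline, also followed in
\cite{Y20,HLY}: bound the solution, identify its rescaled limits, and remove the
singularity if the limit is zero. Each part becomes elementary.

\begin{itemize}
\item[(1)] The proof in \cite{HLY} imports the Liouville theorem of Wei-Xu
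\cite{WX} and the symmetry theorem of Yang \cite{Y21}. We obtain both from
Proposition \ref{sym}, which is proved in full. The point is to compare a solution
with its Kelvin transform \emph{inside} a ball that avoids the origin, and in the
supremum norm. The set where the comparison fails is then either empty or of
measure bounded below. This one fact both starts the sphere and keeps it moving.
No estimate at the singularity or at infinity is needed.

\item[(2)] Removability is proved in \cite{HLY} by a singular test function, the
Stein-Weiss inequality, a regularity lifting theorem and a bootstrap in $L^q$.
We iterate one pointwise inequality on two powers of $|x|$ (Proposition
\ref{rem}). Theorem \ref{t2} then follows from Fatou's lemma.

\item[(3)] On the cylinder, $\Delta^2$ is an even polynomial in
$\partial_t-\delta$. This shows at once that $\partial_t(|x|^\beta u)$ is square
integrable. We need neither the case analysis of the signs of the coefficients nor
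the limit of an energy function.
\end{itemize}

The underlying techniques are known. Moving planes and spheres for integral
equations are due to Chen-Li-Ou \cite{CLO} and Y.Y.~Li \cite{Li}. The use of sets
of small measure goes back to Berestycki-Nirenberg \cite{BN}, and comparison inside
the ball appears, for the fractional Laplacian, in Chen-Li-Zhang \cite{CLZ}. Lemma
\ref{rep} is a punctured version of a representation formula of
Caristi-D'Ambrosio-Mitidieri \cite{CDM}. Theorem \ref{t1} is deduced from the
Liouville theorem by the usual rescaling, as in \cite{PQS,PS,HLY}, and the
multiplier in (3) is that of \cite{BVV,Y20,HLY}. The passage from a divergent
potential to \eqref{SPH} comes from \cite{JX}; see also \cite{HLY,HLP}. For Theorem
\ref{t3} we evaluate a Pohozaev identity of integral type (compare \cite{JLX}) at
local minima of a radial quantity, in the spirit of \cite{KMPS,JX}. The radial
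potential $\psi$ used there also appears in \cite{LX}.

\medskip

Section \ref{s2} contains the representation formula and the symmetry result.
Section \ref{s3} proves Theorem \ref{t1}, the removability criterion and Theorem
\ref{t2}. Section \ref{s4} proves Theorems \ref{t3} and \ref{t4}. A reader
interested only in the main theorem can go from Proposition \ref{rem} directly to
the last proof of the paper.

\section{Preliminaries}\label{s2}

Let $\Gamma(x)=c_{n,m}|x|^{-\lambda}$, with $c_{n,m}>0$, be the fundamental
solution of $(-\Delta)^m$. Fix a radially nonincreasing $\eta\in C_c^\infty(B_2)$
with $\eta=1$ on $B_1$. We use two standard consequences of the interior $L^q$ and
Schauder estimates \cite{ADN}, for $v\in C^{2m}(B_1)$. The second is needed only
for Theorem \ref{t3}.
\begin{itemize}
\item[(E1)] If $(-\Delta)^mv=c(x)v^p$, $0\le v\le M$ and $\|c\|_{C^1(B_1)}\le M$,
then $\|v\|_{C^{2m,1/2}(B_{1/2})}\le C(n,m,p,M)$.
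\item[(E2)] If $|\Delta^mv|\le M|v|$, then $|v(0)|\le C(n,m,M)\|v\|_{L^1(B_1)}$.
\end{itemize}

\begin{lem}\label{rep}
Let $v\in C^{2m}(\R^n\setminus\{0\})$, and let $g=(-\Delta)^mv$ be nonnegative near
$0$ and near infinity. Suppose that
$$
v(x)=o(|x|^{-\lambda})\ \mbox{ as }x\to0,\qquad
R^{-n}\int_{B_{2R}\setminus B_R}|v|\to0\ \mbox{ as }R\to\infty .
$$
Then $v=\Gamma*g$ in $\R^n\setminus\{0\}$.
\end{lem}

\begin{proof}
Fix $x\ne0$ and put $\zeta_R(y)=\eta(y/R)-\eta(Ry)$. For large $R$, integration by
parts gives
$$
\Big|\int\zeta_R(y)\Gamma(x-y)g(y)\,dy-v(x)\Big|
\le C_xR^{2m}\int_{B_{2/R}\setminus B_{1/R}}|v|+CR^{-n}\int_{B_{2R}\setminus B_R}|v| .
$$
The right side tends to $0$. Since $\zeta_R\uparrow1$ off the origin, monotone
convergence finishes the proof.
\end{proof}

\begin{pro}\label{sym}
Let $\alpha\le0$, $1<p<\frac{n+2m}{n-2m}$ and $p\le\frac{n+2m+\alpha}{n-2m}$. If
$0\le v\in C(\R^n\setminus\{0\})$ satisfies $v=\Gamma*(|\cdot|^\alpha v^p)$ in
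$\R^n\setminus\{0\}$, then $v$ is radial.
\end{pro}

\begin{proof}
We may assume $v\not\equiv0$, so that $v>0$. Put $\tau=n+2m-p\lambda$. The
hypotheses say that $\tau>0$ and $\tau+\alpha\ge0$. Fix $z\ne0$. We consider only
points off the line $\R z$, which is a null set. For $0<r<|z|$ define
$$
J(x)=\frac r{|x-z|},\qquad x^*=z+J(x)^2(x-z),\qquad v_r(x)=J(x)^\lambda v(x^*).
$$
The inversion satisfies $dy^*=J(y)^{2n}dy$, $|x^*-y^*|=J(x)J(y)|x-y|$ and
\begin{equation}\label{inv}
J(x)^{-2}|x^*-y|^2=|x-y|^2+r^{-2}\big(r^2-|x-z|^2\big)\big(r^2-|y-z|^2\big).
\end{equation}
In the integrals for $v(x)$ and $v(x^*)$, map the exterior of $B_r(z)$ to its
interior by the inversion. Subtracting, we get
\begin{equation}\label{diff}
v(x)-v_r(x)=\int_{B_r(z)}G(x,y)\Big[|y|^\alpha v(y)^p-J(y)^\tau|y^*|^\alpha v_r(y)^p\Big]dy,
\end{equation}
where $G(x,y)=\Gamma(x-y)-J(x)^\lambda\Gamma(x^*-y)$. Let $x,y\in B_r(z)$. By
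\eqref{inv}, $0<G(x,y)<\Gamma(x-y)$. Applied to the pair $(y,0)$, \eqref{inv} also
gives $|y^*|<J(y)|y|$, because $r<|z|$. Since $J(y)>1$, and $\tau+\alpha\ge0$ and
$\alpha\le0$ do not both vanish,
$$J(y)^\tau|y^*|^\alpha=J(y)^{\tau+\alpha}\big(|y^*|/J(y)\big)^\alpha>|y|^\alpha .$$
Let $E_r=\{x\in B_r(z):v(x)>v_r(x)\}$. Then \eqref{diff} yields the strict
inequality
\begin{equation}\label{key}
v(x)-v_r(x)<\int_{E_r}\Gamma(x-y)|y|^\alpha\big(v^p-v_r^p\big)(y)\,dy,\qquad x\in B_r(z).
\end{equation}

Fix $r_0<|z|$ and let $r<r_0$. Both $v$ and $|y|^\alpha$ are bounded on
$B_{r_0}(z)$. If $E_r\neq\emptyset$, then $S=\sup_{E_r}(v-v_r)$ is positive and
finite, and \eqref{key} gives
$$S\le CS\sup_x\int_{E_r}\Gamma(x-y)\,dy\le CS|E_r|^{2m/n}.$$
Hence there is $c>0$, independent of $r\in(0,r_0)$, such that
\begin{equation}\label{gap}
E_r=\emptyset\quad\mbox{or}\quad|E_r|\ge c .
\end{equation}
The set of $r\in(0,r_0)$ with $E_r=\emptyset$ contains all small $r$, by
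\eqref{gap}, and it is closed, by continuity. It is also open. Indeed, if
$E_r=\emptyset$, then $v<v_r$ in $B_r(z)$ by \eqref{key}. Thus $|E_s|\to0$ as
$s\to r$ by dominated convergence, and \eqref{gap} applies. As $r_0$ is arbitrary,
$v\le v_r$ in $B_r(z)$ whenever $r<|z|$.

Now take $z=Re$ and $r=R-1/R$, where $|e|=1$, and let $R\to\infty$. The inversion
tends to the reflection in $e^\perp$, and $J\to1$. We obtain
$v(x)\le v(x-2(x\cdot e)e)$ for $x\cdot e>0$, also on $\R e$ by continuity. Since
$e$ is arbitrary, $v$ is radial.
\end{proof}

\begin{cor}\label{liou}
Let $1<p<\frac{n+2m}{n-2m}$ and $c>0$. Every bounded nonnegative classical solution
of $(-\Delta)^mv=cv^p$ in $\R^n$ vanishes identically.
\end{cor}

\begin{proof}
We may take $c=1$. Testing with $\eta(\cdot/R)$ gives $\int_{B_R}v^p\le CR^{n-2m}$,
so $R^{-n}\int_{B_R}v\to0$ by H\"older's inequality. Lemma \ref{rep} and Proposition
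\ref{sym}, with $\alpha=0$, therefore apply to every translate of $v$. So $v$ is
radial about every point. It is then constant, and the constant is zero.
\end{proof}

\section{Upper bound, removability and super polyharmonic properties}\label{s3}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $x_0$ lie in either of the two regions, and put $R=|x_0|/4$. The function
$v(y)=R^\beta u(x_0+Ry)$ solves $(-\Delta)^mv=c(y)v^p$ on $\overline{B_1}$, where
$c(y)=|y+x_0/R|^\alpha$. The functions $c$, $1/c$ and $\nabla c$ are bounded in
terms of $\alpha$.

Let $\sigma=\frac{2m}{p-1}$. We claim that $(1-|y|)^\sigma v(y)\le C(n,m,p,\alpha)$.
Otherwise there are such functions $v_j$ for which the maximum of
$(1-|y|)^\sigma v_j(y)$, attained at $y_j$, tends to infinity. Put $d_j=1-|y_j|$
and $\varepsilon_j=v_j(y_j)^{-1/\sigma}$, so that $d_j/\varepsilon_j\to\infty$. The
functions $V_j(\xi)=\varepsilon_j^\sigma v_j(y_j+\varepsilon_j\xi)$ satisfy
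$V_j(0)=1$ and
$$
0\le V_j\le2^\sigma,\qquad(-\Delta)^mV_j=c_j(y_j+\varepsilon_j\xi)V_j^p
\qquad\mbox{for }|\xi|\le\frac{d_j}{2\varepsilon_j}.
$$
By (E1), a subsequence converges in $C^{2m}_{loc}(\R^n)$ to a bounded nonnegative
solution of $(-\Delta)^mV=c_\infty V^p$, with $V(0)=1$ and a constant
$c_\infty>0$. This contradicts Corollary \ref{liou}.

The claim and (E1) give
\begin{equation}\label{sch}
\big\|R^\beta u(x_0+R\,\cdot)\big\|_{C^{2m,1/2}(B_{1/4})}\le C(n,m,p,\alpha),
\end{equation}
which contains the theorem.
\end{proof}

From now on, $\frac{n+\alpha}{n-2m}<p<\frac{n+2m}{n-2m}$, so that $0<\beta<\lambda$,
and $u$ is a nonnegative solution of \eqref{eq}. Write
$$f=|x|^\alpha u^p,\qquad F=(-\Delta)^m\big(\eta(4\,\cdot)u\big).$$
In $B_{1/4}$ we have $F=f\le C|x|^{-\beta-2m}$, which is integrable. Outside
$B_{1/4}$, $F$ is bounded and has compact support. Theorem \ref{t1} and Lemma
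\ref{rep} give
\begin{equation}\label{loc}
u=\Gamma*F\quad\mbox{in }B_{1/4}\setminus\{0\}.
\end{equation}

\begin{pro}\label{rem}
If $|x|^\beta u(x)\to0$ as $x\to0$, then the singularity is removable.
\end{pro}

\begin{proof}
For $0<s<\lambda$, homogeneity gives $\Gamma*|\cdot|^{-s-2m}=\kappa_s|\cdot|^{-s}$
with $\kappa_s<\infty$. Fix $0<\gamma<\frac{2m+\alpha}p$, so that $\gamma<\beta$,
and take $\varepsilon>0$ with $\varepsilon\max\{\kappa_\gamma,\kappa_\beta\}\le\frac12$.
Since $f=(|x|^\beta u)^{p-1}|x|^{-2m}u$, the hypothesis and \eqref{loc} provide
$\rho\in(0,1/4)$ and $M<\infty$ such that
$$
u(x)\le M+\varepsilon\int_{B_\rho}\Gamma(x-y)|y|^{-2m}u(y)\,dy,\qquad0<|x|<\rho .
$$
Start from $u\le C|x|^{-\beta}$ and insert each bound into the right side. By
induction,
$$u(x)\le2M|x|^{-\gamma}+2^{-j}C|x|^{-\beta},\qquad 0<|x|<\rho,\quad j=0,1,2,\dots$$
Hence $u\le2M|x|^{-\gamma}$ near the origin. As $p\gamma-\alpha<2m$, it follows that
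$F\in L^q$ for some $q>\frac n{2m}$. Then $\Gamma\in L^{q'}_{loc}$, so $\Gamma*F$ is
continuous.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Proposition \ref{rem}, there are $x_j\to0$ and $c>0$ with
$u(x_j)\ge2c|x_j|^{-\beta}$. By the gradient bound in Theorem \ref{t1},
$u\ge c|x_j|^{-\beta}$ on $B_{\varepsilon|x_j|}(x_j)$ for a fixed small
$\varepsilon$. The integral of $|y|^{-\lambda}f$ over this ball is at least
$c'|x_j|^{-\beta}$. Therefore
\begin{equation}\label{div}
\int_{B_{1/4}}|y|^{-\lambda}f(y)\,dy=\infty .
\end{equation}
For $0\le k\le m-1$, \eqref{loc} gives
$$
(-\Delta)^ku(x)=c_{n,m-k}\int_{B_{1/4}}\frac{f(y)}{|x-y|^{\lambda+2k}}\,dy+O(1)
\quad\mbox{as }x\to0 .
$$
This tends to $+\infty$ by \eqref{div} and Fatou's lemma.
\end{proof}

\section{Classification and asymptotic behavior}\label{s4}

The two proofs in this section are independent of each other. We write
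$X\asymp Y$ when $X/Y$ stays between two positive constants, which may depend
on $u$.

\begin{proof}[\bf Proof of Theorem \ref{t3}]
In view of Theorem \ref{t1} and the positivity of $u$, only the lower bound near
the origin remains to be proved.

\medskip
\emph{Step 1. Reduction to a radial function.} For $0<r<1/4$ put
$$
a(r)=r^{-\lambda}\int_{B_r}f,\qquad
b(r)=\int_{B_{1/4}\setminus B_r}|y|^{-\lambda}f,\qquad
\psi=a+b,\qquad\phi=r^\beta\psi .
$$
Then $r\psi'=-\lambda a$, so $\psi(2r)\asymp\psi(r)$. Also $\psi(r)\to\infty$ as
$r\to0$, by \eqref{div}. We claim that
\begin{equation}\label{har}
u(x)\asymp\psi(r)\quad\mbox{for small }r=|x| .
\end{equation}
The lower bound follows from \eqref{loc} and
$\Gamma(x-y)\ge c\max\{r,|y|\}^{-\lambda}$. The mean of $\Gamma(\cdot-y)$ over
$B_{2r}$ is at most $C\max\{r,|y|\}^{-\lambda}$, so the mean of $u$ over $B_{2r}$ is
at most $C\psi(r)$. Since $f\le Cr^{-2m}u$ on $B_{r/2}(x)$, (E2) on this ball gives
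the upper bound.

By \eqref{har} and Proposition \ref{rem}, $\limsup_{r\to0}\phi>0$. Suppose, for a
contradiction, that $\liminf_{r\to0}\phi=0$. Then $\phi$ has local minimum points
$r_j\downarrow0$ with $\phi(r_j)\to0$. There $\phi'=0$, that is,
$\lambda a=\beta\psi$. Since $0<\beta<\lambda$,
\begin{equation}\label{bal}
a(r_j)\asymp b(r_j)\asymp\psi(r_j).
\end{equation}

\emph{Step 2. A Pohozaev identity.} Differentiating \eqref{loc}, we have
$$
x\cdot\nabla u+\frac\lambda2u=\int K(x,y)F(y)\,dy,\qquad
K(x,y)=\frac\lambda2\,\frac{|y|^2-|x|^2}{|x-y|^2}\,\Gamma(x-y).
$$
The kernel $K$ is antisymmetric, and it is locally integrable because
$\lambda+1<n$. Define
$$
Q(r)=\int_{|x|<r}\int_{|y|>r}K(x,y)F(x)F(y)\,dy\,dx,\qquad
P(r)=Q(r)-\frac r{p+1}\int_{\partial B_r}fu .
$$
Multiply the identity by $f$ and integrate over $B_r\setminus B_s$, where
$0<s<r<1/4$. By antisymmetry, the right side becomes $Q(r)-Q(s)$. On the left side
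use $(p+1)f\,x\cdot\nabla u=\operatorname{div}(xfu)-(n+\alpha)fu$ and
$n+\alpha=\lambda+(p-1)\beta$. The result is
\begin{equation}\label{poh}
P(r)-P(s)=-\frac{p-1}{p+1}\,\delta\int_{B_r\setminus B_s}fu .
\end{equation}

We now estimate $P$ at $r=r_j$, writing $\psi$ for $\psi(r_j)$, and likewise for
$a$, $b$, $\phi$. On $B_{2r}\setminus B_{r/2}$, \eqref{har} gives
$f\le Cr^{-2m}\phi^{p-1}\psi=o(r^{-2m}\psi)$. So the boundary term in $P$ is
$o(r^\lambda\psi^2)$. In $Q$, the region $|y|\ge1/4$ contributes
$O(r^\lambda a)=o(r^\lambda\psi^2)$. In the remaining region we compare $K$ with the
kernel $|y|^{-\lambda}$, for which the double integral equals $r^\lambda ab$. Where
$|y|\ge2|x|$, we have $K\asymp|y|^{-\lambda}$. Where $|y|<2|x|$, both points lie in
$B_{2r}\setminus B_{r/2}$ and both kernels are $O(r|x-y|^{-\lambda-1})$, so each
contributes $o(r^\lambda\psi^2)$. By \eqref{bal}, after discarding finitely many $j$,
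\begin{equation}\label{neck}
P(r_j)\asymp r_j^\lambda\psi(r_j)^2=r_j^{-2\delta}\phi(r_j)^2 .
\end{equation}

\emph{Step 3. The contradiction.} If $\delta=0$, then $P$ is constant by
\eqref{poh}, whereas $0<P(r_j)\to0$ by \eqref{neck}. This is impossible.

If $\delta<0$, then $P(r_j)\to0$, so $\int_{B_r}fu=CP(r)$ by \eqref{poh}. H\"older's
inequality gives
$$
(r^\lambda a)^{p+1}\le\int_{B_r}|x|^\alpha\,\Big(\int_{B_r}fu\Big)^p\le Cr^{n+\alpha}P(r)^p .
$$
If $\delta>0$, then \eqref{poh} and $P(r_1)>0$ give
$\int_{B_{1/4}\setminus B_r}fu\le CP(r)$ for $r\le r_1$. Since
$\lambda(p+1)>n+\alpha$, H\"older's inequality now gives
$$
(r^\lambda b)^{p+1}\le\int_{|x|>r}\Big(\frac r{|x|}\Big)^{\lambda(p+1)}|x|^\alpha\,
\Big(\int_{B_{1/4}\setminus B_r}fu\Big)^p\le Cr^{n+\alpha}P(r)^p .
$$
In both cases \eqref{bal} and \eqref{neck} yield
$(r^\lambda\psi)^{p+1}\le Cr^{n+\alpha}(r^\lambda\psi^2)^p$ at $r=r_j$. This says
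that $1\le C\phi(r_j)^{p-1}$, contrary to $\phi(r_j)\to0$.

Hence $\liminf_{r\to0}\phi>0$, and \eqref{har} gives the lower bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
The hypotheses imply $p<\frac{n+4}{n-4}$ and $0<|\delta|<\frac{n-4}2$. By
\eqref{sch}, the function $w(t,\theta)=e^{\beta t}u(e^t\theta)$ is bounded in
$C^{4,1/2}((-\infty,-1]\times\Sp)$.

Let $\Delta_\theta$ be the Laplacian on $\Sp$, and put
$N=\frac{(n-2)^2}4-\Delta_\theta$ and $D=\partial_t-\delta$. In the coordinates
$x=e^t\theta$,
$$\Delta\big(e^{-st}w\big)=e^{-(s+2)t}\Big[\big(\partial_t-s+\tfrac{n-2}2\big)^2-N\Big]w .$$
Using this with $s=\beta$ and then with $s=\beta+2$, we write \eqref{eq} as
$Lw=w^p$, where
$$L=\big[(D-1)^2-N\big]\big[(D+1)^2-N\big]=D^4-2(N+1)D^2+(N-1)^2 .$$
The first expression shows that $L1=A_0$. The second shows that the part of $L$
which is odd in $\partial_t$ equals
$$4\delta\,\big(N+1-\delta^2-\partial_t^2\big)\partial_t .$$

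Take the $L^2(\Sp)$ inner product of $Lw=w^p$ with $w_t$. The nonlinear term and
all terms even in $\partial_t$ give derivatives of bounded functions of $t$:
\begin{align*}
\langle w^p,w_t\rangle&=\tfrac1{p+1}\langle w^p,w\rangle',&
\langle\Delta_\theta^iw,w_t\rangle&=\tfrac12\langle\Delta_\theta^iw,w\rangle'\quad(i=0,1,2),\\
\langle w_{tttt},w_t\rangle&=\big(\langle w_{ttt},w_t\rangle-\tfrac12\|w_{tt}\|^2\big)',&
\langle\Delta_\theta^iw_{tt},w_t\rangle&=\tfrac12\langle\Delta_\theta^iw_t,w_t\rangle'\quad(i=0,1).
\end{align*}
Integrate over $(T,-1)$, and integrate by parts in the odd part. Since
$\delta\ne0$, we obtain
$$
\int_T^{-1}\!\!\int_{\Sp}\Big[w_{tt}^2+|\nabla_\theta w_t|^2
+\Big(\frac{(n-2)^2}4+1-\delta^2\Big)w_t^2\Big]\le C
$$
with $C$ independent of $T$. The coefficient of $w_t^2$ is positive, so
$w_t\in L^2((-\infty,-1)\times\Sp)$.

Let $t_j\to-\infty$. A subsequence of $w(t_j+\cdot,\cdot)$ converges in
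$C^4_{loc}(\R\times\Sp)$ to a nonnegative solution of $LW=W^p$, and $W_t=0$ because
$w_t\in L^2$. Thus $v(x)=|x|^{-\beta}W(x/|x|)$ solves $\Delta^2v=|x|^\alpha v^p$ in
$\R^n\setminus\{0\}$. Since $0<\beta<\lambda$, Lemma \ref{rep} applies to $v$, and
$v$ is radial by Proposition \ref{sym}. So $W$ is a constant with $A_0W=W^p$.

It follows that the distance from $w(t,\theta)$ to the set $\{0,A_0^{1/(p-1)}\}$
tends to zero as $t\to-\infty$, uniformly in $\theta$. Each half-cylinder
$(-\infty,T)\times\Sp$ is connected, so $w$ converges uniformly to one of these two
values. If that value is $0$, the singularity is removable by Proposition
\ref{rem}.
\end{proof}

\end{document}
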